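\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\com}{\mathrm{com}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dMod}{dMod}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Fuglede Modulus of Real and Integral Homology Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

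\begin{abstract}
We prove a duality theorem for Fuglede's classical surface modulus in every codimension. On a compact oriented Lipschitz Riemannian $n$-manifold, and for all conjugate exponents $p,q\in[1,\infty]$, each nonzero real relative $k$-homology class $c$ has a dual class $c'$ with $\gamma_{n,k}^{-1}\le \Mod_p(c)^{1/p}\Mod_q(c')^{1/q}\le 1$. Here $\gamma_{n,k}$ is the largest ratio of mass to comass among $k$-covectors, which is $1$ when $k\in\{1,n-1\}$. Kangasniemi and Prywes obtained duality after replacing densities by differential forms. We return to densities by showing that every integrable admissible density dominates a closed form of period $1$. For $2\le k\le n-2$ and $1<p<\infty$, the constant is optimal even among Lipschitz cubes in $\R^n$, while with integer coefficients the product on such cubes can be arbitrarily small. This gives a negative answer to a question of Lohvansuu and Rajala.
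\end{abstract}

\maketitle

\section{Introduction}

Fuglede \cite{Fug} assigned a $p$-modulus to every family of Lipschitz surfaces, and hence to every Lipschitz homology class. Kangasniemi and Prywes \cite{KP} proved that dual classes have reciprocal moduli, provided that Fuglede's modulus $\Mod$ is replaced by a larger quantity $\dMod$ defined with differential forms. For $\Mod$ itself, their theorem gives an inequality in one direction only. In this paper we prove the opposite inequality, with the best possible constant, for classes with real coefficients. We also show that no such inequality holds with integer coefficients, even on cubes.

Let $\abs{\phi}$ be the Euclidean norm of a $k$-covector $\phi$ on $\R^n$. Let $\abs{\phi}_\com$ be its comass, that is, its largest value on an orthonormal $k$-frame. Put
\[
\gamma_{n,k}=\max_{\phi\ne0}\frac{\abs{\phi}^2}{\abs{\phi}_\com^2}.
\]
One has $\gamma_{n,1}=1$, $\gamma_{n,2}=\lfloor n/2\rfloor$ and $\gamma_{n,k}=\gamma_{n,n-k}\le\binom nk$; see \cite{HK} for more on this constant. For manifolds without boundary, our main theorem reads as follows.

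\begin{theorem}\label{thm:closed}
Let $M$ be a closed oriented Lipschitz Riemannian $n$-manifold, let $1\le k\le n-1$ and let $p,q\in[1,\infty]$ satisfy $p^{-1}+q^{-1}=1$. For every nonzero $c\in H_k(M;\R)$ there is a class $c'\in H_{n-k}(M;\R)$ on which the Poincar\'e dual of $c$ takes the value $1$, and for which
\[
\gamma_{n,k}^{-1}\le \Mod_p(c)^{1/p}\Mod_q(c')^{1/q}\le 1 .
\]
Neither constant can be improved, for any $n$, $k$ and $p$.
\end{theorem}

\subsection{Modulus and duality}
All chains and homology groups in this paper are Lipschitz singular ones. A $k$-chain $\sigma=\sum a_i\sigma_i$ carries the measure $\nu_\sigma=\sum\abs{a_i}\nu_{\sigma_i}$, where $\nu_{\sigma_i}$ is the area measure of the simplex $\sigma_i$. A Borel function $\rho\colon M\to[0,\infty]$ is \emph{admissible} for a class $c$ if $\int\rho\,d\nu_\sigma\ge1$ for every $\sigma\in c$. The modulus of $c$ is given by
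\[
\Mod_p(c)^{1/p}=\inf\{\norm{\rho}_{L^p}:\rho\text{ is admissible for }c\}.
\]
For $p=\infty$ we take this formula as the definition of the left side.

The identity $\Mod_p^{1/p}\Mod_q^{1/q}=1$ originates in the work of Ahlfors and Beurling \cite{AB} on plane path families. Gehring \cite{Geh} and Ziemer \cite{Zie} extended it to the connecting paths and separating hypersurfaces of a condenser, and Aikawa and Ohtsuka \cite{AO} gave a version for vector measures. Freedman and He \cite{FH} found that it fails for integral classes in a twisted solid torus, and that an analogue holds for de Rham cohomology classes.

This left open the case of trivial topology. Let $I=[0,1]$. A \emph{Lipschitz cube} is a triple
\[
(Q,A,B)=\bigl(h(I^k\times I^{n-k}),\ h(\partial I^k\times I^{n-k}),\ h(I^k\times\partial I^{n-k})\bigr),
\]
where $h$ is a bilipschitz embedding of a neighborhood of $I^n$ into $\R^n$. Lohvansuu \cite{Loh} proved that the product of the conjugate moduli of the generators of $H_k(Q,A;\Z)$ and $H_{n-k}(Q,B;\Z)$ is at most $1$. He asked whether it equals $1$ \cite[Question 4.1]{Loh}. Rajala's survey repeats the question and lists duality for $2\le k\le n-2$ as an open problem \cite[Question 3.2]{Raj}.

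Kangasniemi and Prywes \cite{KP} define $\dMod_p(c)$ by minimizing $\int\abs{\omega}^p$ over $k$-forms with $\int_\sigma\omega\ge1$ for $p$-almost every $\sigma\in c$. For $1<p<\infty$ and each non-torsion integral class $c$, they find a unique real dual class $c'$ with $\dMod_p(c)^{1/p}\dMod_q(c')^{1/q}=1$. Since $\Mod_p\le\dMod_p$, this extends the upper bound for the classical modulus to Lipschitz manifolds.

\subsection{Real and integral classes}
We work in the setting of \cite{KP}. Thus $M$ is a compact Lipschitz $n$-submanifold of an oriented Lipschitz Riemannian $n$-manifold. Its boundary is the union of two closed Lipschitz $(n-1)$-submanifolds $D$ and $E$ with $D\cap E=\partial D=\partial E$, either of which may be empty. Throughout, $1\le k\le n-1$ and $p^{-1}+q^{-1}=1$. We write $c^*\in H^{n-k}(M,E;\R)$ for the Poincar\'e dual of $c\in H_k(M,D;\R)$.

\begin{theorem}\label{thm:main}
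Let $p\in[1,\infty]$ and let $c\in H_k(M,D;\R)$ be nonzero. Then
\begin{equation}\label{eq:main}
\gamma_{n,k}^{-1}\le\max_{c'}\ \Mod_p(c)^{1/p}\Mod_q(c')^{1/q}\le1,
\end{equation}
where the maximum is over all $c'\in H_{n-k}(M,E;\R)$ with $\ip{c^*}{c'}=1$. Both bounds are attained on flat tori.
\end{theorem}

Theorem \ref{thm:closed} is the case $\partial M=\emptyset$. The source of the lower bound is the following statement, which holds pointwise and involves no exponent.

\begin{theorem}\label{thm:calibration}
Let $\rho\in L^1(M)$ be admissible for $c\in H_k(M,D;\R)$. Then there is a closed integrable $k$-form $\omega$, with weakly vanishing tangential part on $D$, such that
\[
\ip{[\omega]}{c}=1\qquad\text{and}\qquad\abs{\omega}_\com\le\rho\quad\text{a.e.}
\]
Moreover, for every $p\in[1,\infty]$, the number $\Mod_p(c)^{1/p}$ is the infimum of $\norm{\abs{\omega}_\com}_{L^p}$ over all closed forms $\omega$ with this boundary condition and with $\ip{[\omega]}{c}=1$.
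\end{theorem}

For a continuous positive density on a smooth closed manifold, the first assertion is Federer's duality between the stable norm and the comass \cite{Fed74}, applied to a conformal metric. The $L^p$-comass norms on cohomology and the constant $\gamma_{n,k}$ are familiar in systolic geometry \cite{Gro,BKSW}. The work in Theorem \ref{thm:calibration} lies in allowing Borel densities, measurable metrics and mixed boundary conditions.

The next result relates these theorems to integral classes and to $\dMod$. Its first part is the analogue for modulus of Federer's formula for the stable norm \cite{Fed74}.

\begin{theorem}\label{thm:integral}
Let $1<p<\infty$, let $c\in H_k(M,D;\Z)$ be non-torsion and let $c_\R$ be the corresponding real class.
\begin{enumerate}
\item $\lim_{j\to\infty}j^p\Mod_p(jc)=\Mod_p(c_\R)$.
\item $\Mod_p(c_\R)\le\dMod_p(c)\le\gamma_{n,k}^{p/2}\Mod_p(c_\R)$.
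\item The maximum in \eqref{eq:main} for $c_\R$ equals $1$ if and only if the representative of $c_\R^*$ with least $L^q$-norm is decomposable almost everywhere.
\end{enumerate}
\end{theorem}

In particular, for $k\in\{1,n-1\}$ the identity of \cite{KP} is an identity for Fuglede's modulus of real classes. In all remaining codimensions, we determine exactly how badly duality can fail on cubes.

\begin{theorem}\label{thm:cubes}
Let $2\le k\le n-2$ and $1<p<\infty$. For a Lipschitz cube $(Q,A,B)$ in $\R^n$, let $c$ and $c'$ be generators of $H_k(Q,A;\Z)$ and $H_{n-k}(Q,B;\Z)$. Taking infima over all Lipschitz cubes, we have
\begin{align}
\inf\ \Mod_p(c)^{1/p}\Mod_q(c')^{1/q}&=0,\label{eq:cubeZ}\\
\inf\ \Mod_p(c_\R)^{1/p}\Mod_q(c'_\R)^{1/q}&=\gamma_{n,k}^{-1}.\label{eq:cubeR}
\end{align}
\end{theorem}

Lohvansuu measures a chain by the Hausdorff measure of its image. He also asks about a weaker lower bound, in which $c'$ is replaced by a larger family $\Gamma_A^*$ of sets that block all homologically nontrivial $k$-cycles. Our proof of \eqref{eq:cubeZ} covers both variants. Hence both inequalities in \cite[Question 4.1]{Loh} fail, even up to a multiplicative constant.

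\subsection{Ideas of the proofs}
An admissible density defines a seminorm on real chains. The Hahn--Banach theorem then gives a cocycle which is dominated by this seminorm and equals $1$ on $c$. If the density is bounded, Wolfe's theorem represents the cocycle by a closed form. (A version of Wolfe's theorem for cochains with $L^p$-bounds is given in \cite{PRW}; we need only the classical one.)

To reach a bounded density, we average over random maps close to the identity. Averaging of this kind is used in \cite[Section 6]{KP} to show that homology classes are not exceptional. Here it must also change the density arbitrarily little in $L^1$ and make it vanish near $D$. We arrange the latter by working with chains whose height in a collar of $D$ is piecewise affine, since these can be cut exactly along level sets.

For \eqref{eq:cubeZ}, we place the twisted dumbbell of Freedman and He \cite{FH} inside a cube and cap it off with the complex curve $w^2=4z$. Twice the generator then has a thick family of representatives, whereas a parity argument forces the generator itself through a thin neck. That a doubled cycle can be unexpectedly cheap goes back to Young \cite{You}. For \eqref{eq:cubeR}, we keep $Q$ fixed and interlace $A$ and $B$ so finely that constant forms almost satisfy the boundary conditions.

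\subsection*{Structure of this paper}
Section \ref{sec:prelim} collects the facts about chains and forms that we quote. In Section \ref{sec:reg} we regularize admissible densities, and in Section \ref{sec:cal} we prove Theorem \ref{thm:calibration}. Section \ref{sec:duality} contains the proofs of Theorems \ref{thm:main} and \ref{thm:integral}. The two halves of Theorem \ref{thm:cubes} are proved in Sections \ref{sec:Z} and \ref{sec:R}.

\section{Lipschitz chains and Sobolev cohomology}\label{sec:prelim}

\subsection{Surface measures}
The metric $g$ of $M$ is only defined almost everywhere, so we make some choices. Fix a finite bilipschitz atlas. In each chart, fix a Borel representative of $g$ which is uniformly comparable to the Euclidean metric at every point. Assign to each point of $M$, in a Borel way, one chart containing it.

For a Lipschitz simplex $\sigma\colon\Delta_k\to M$, let $J_\sigma(z)$ be its Jacobian, computed in the chart assigned to $\sigma(z)$. Let $\nu_\sigma$ be the push-forward of $J_\sigma\,dz$ under $\sigma$. If $f\colon M\to M$ is Lipschitz, then $J_{f\circ\sigma}\le CJ_\sigma$ a.e., where $C$ is controlled by the Lipschitz constant of $f$.

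Other choices give comparable measures, which agree with $\nu_\sigma$ outside a null set of $M$ that does not depend on $\sigma$. A density may be set equal to $\infty$ on a null set at no cost. So the modulus does not depend on the choices, and it is the modulus of \cite[Section 8]{KP}. We abbreviate
\[
m_p(c)=\Mod_p(c)^{1/p}.
\]

We shall subdivide simplices freely. Given a triangulation of $\Delta_k$, the sum of its oriented $k$-simplices represents the same generator of $H_k(\Delta_k,\partial\Delta_k)$ as the identity map, and this group can be computed with affine chains. Hence a simplex $\sigma$ differs from the sum of its restrictions by a boundary and by simplices $\sigma\circ\ell$, with $\ell$ affine of rank less than $k$. The latter have zero measure. Thus the simplices of a chain can be subdivided independently of one another, without changing its class or increasing its measure.

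\subsection{Differential forms}
The \emph{mass} $\abs{\cdot}_\mass$ is the norm dual to the comass with respect to the Euclidean inner product on covectors. We have
\begin{equation}\label{eq:norms}
\abs{\phi}_\com\le\abs{\phi}\le\abs{\phi}_\mass\le\gamma_{n,k}^{1/2}\abs{\phi}\le\gamma_{n,k}\abs{\phi}_\com .
\end{equation}
The Hodge star $\star$ preserves all three norms. They coincide on decomposable covectors, and $\abs{\phi}=\abs{\phi}_\mass$ only for these \cite[1.8.1]{Fed69}. We write $\norm{\omega}_{p,\com}$, $\norm{\omega}_p$ and $\norm{\omega}_{p,\mass}$ for the corresponding $L^p$-norms.

A form is \emph{flat} if it is bounded and has a bounded weak differential. Let $Z^k_p(D)$ be the space of $k$-forms $\omega\in L^p$ such that $\int_M\omega\wedge d\eta=0$ for all flat $(n-k-1)$-forms $\eta$ that vanish near $E$. These are the closed forms with weakly vanishing tangential part on $D$. The space $Z^{n-k}_q(E)$ is defined in the same way, with $D$ and $E$ exchanged.

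We use the following facts, which are contained in \cite[Lemmas 3.3, 3.6, 4.3 and 9.1, Propositions 4.2, 4.5 and 5.3, Corollary 5.2]{KP}.

\begin{prop}\label{prop:facts}\leavevmode
\begin{enumerate}
\item A flat form has an integral over every Lipschitz chain, which is independent of charts and satisfies Stokes' theorem. In a chart, after reflection across $\partial M$ if necessary, it is the limit of the integrals of the mollifications of the form.
\item Each $\omega\in Z^k_1(D)$ has a class $[\omega]\in H^k(M,D;\R)$, and every class has a bounded representative. If $\omega$ is bounded, then $\ip{[\omega]}{c}=\int_\sigma\omega$ for all $\sigma\in c$. For $p<\infty$, the bounded representatives of a class are dense among its representatives in $L^p$.
\item For $\omega\in Z^k_p(D)$ and $\zeta\in Z_q^{n-k}(E)$, the integral $\int_M\zeta\wedge\omega$ depends only on $[\zeta]$ and $[\omega]$. It defines a perfect pairing of finite-dimensional spaces. If $[\zeta]=c^*$, then it equals $\ip{[\omega]}{c}$.
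\end{enumerate}
\end{prop}

We also need Wolfe's theorem, in the case of closed cochains.

\begin{theorem}[{\cite[Chapter IX, Theorem 7C]{Whi}, \cite[4.1.19]{Fed69}}]\label{thm:wolfe}
Let $U\subset\R^n$ be an open cube. Let $L$ be a linear functional on real polyhedral $k$-chains in $U$ which vanishes on boundaries and is bounded by a multiple of the mass. Then there is a unique bounded closed $k$-form $\omega$ on $U$ with $L(P)=\int_P\omega$ for all such chains $P$.
\end{theorem}

\section{Regularization of admissible densities}\label{sec:reg}

The set $D$ is locally bilipschitz collared in $M$. At a point of $\partial D$, one sees this by halving the angle around $\partial D$ in a boundary chart, so that $M$ becomes a quadrant and $D$ one of its faces. A locally Lipschitz collared set has a global Lipschitz collar \cite[Theorem 7.4]{LV}. We may therefore regard $D\times[0,5]$ as a subset of $M$, where $D=D\times\{0\}$ and $D\times[0,5)$ is open in $M$.

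Let $s\colon M\to[0,5]$ be the collar coordinate, extended by the value $5$, and let $t=\min(s,1)$. We call a simplex $\sigma$ \emph{tame} if $t\circ\sigma$ is piecewise affine. A chain is tame if all its simplices are. Subdivision preserves tameness. If $D=\emptyset$, then every chain is tame.

\subsection{Random maps}
Let $\eps>0$ be small. We define maps $F_0,\dots,F_m\colon M\to M$, which depend on independent and uniformly distributed parameters. Each map is the identity outside the region where it is described.

The first map collapses a thin part of the collar. For $u\in(\eps,2\eps)$, put $F_0(y,s)=(y,\psi(s))$. Here $\psi(s)=\max(s-u,0)$ on $[0,3]$, $\psi(s)=s$ on $[4,5]$, and $\psi$ is affine on $[3,4]$.

For the other maps we use charts defined on balls or on half-balls $\{x_1\ge0\}$. In the $i$th chart we fix a relatively compact open set $W_i$ and a smooth compactly supported cutoff $\eta_i\ge0$ which equals $1$ near $\overline{W_i}$. For $1\le i\le l$, the charts are charts of $D$ and the sets $W_i$ cover $D$. We put
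\[
F_i(y,s)=(y+\eps\eta_i(y)\chi(s)v_i,\ s),\qquad v_i\in(0,1)^{n-1},
\]
where $\chi\ge0$ is smooth, equals $1$ on $[0,3]$ and vanishes on $[4,5]$. For $l<i\le m$, the charts are charts of $M$ contained in $\{s>1\}$, and the sets $W_i$ cover $\{s\ge3\}$. We put
\[
F_i(x)=x+\eps\eta_i(x)v_i,\qquad v_i\in(0,1)^n .
\]
Finally, let $G=F_m\circ\dots\circ F_1$ and $F=G\circ F_0$.

All these maps are Lipschitz homotopic to the identity as maps of the pair $(M,D)$, and they move points by $O(\eps)$. The maps $F_1,\dots,F_m$ are bilipschitz embeddings that preserve $t$. The map $F$ sends $\{s\le u\}$ into $D$ and is bilipschitz on $\{s\ge u\}$. All Lipschitz and bilipschitz constants are bounded independently of $\eps$ and the parameters.

\begin{lemma}\label{lem:tame}
Every $c\in H_k(M,D;\R)$ has a tame representative whose image lies in $\intr M\cup D$.
\end{lemma}
\begin{proof}
Let $H_r(y,s)=(y,\max(s,r))$ for $0\le r\le1$, extended by the identity, and let $P$ be the prism operator of this homotopy. If $\sigma\in c$, then
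\[
\sigma_1=(H_1)_*\sigma-P\partial\sigma=\sigma+\partial P\sigma\in c .
\]
We have $t=1$ on $(H_1)_*\sigma$, and $t=r$ is affine on the simplices of $P\partial\sigma$. So $\sigma_1$ is tame, and hence so is $G_*\sigma_1\in c$.

Every point is translated by $\eps v_i$ at some stage of $G$. The first coordinate of $v_i$ is positive, so after that stage the point is not in $E$. The later maps send $M\setminus E$ into itself. Thus $G_*\sigma_1$ avoids $E$.
\end{proof}

\begin{lemma}\label{lem:density}
For every $x\in M$ and every Borel function $h\ge0$,
\[
\bE\bigl[\mathbf 1_{\{s(x)>u\}}\,h(F(x))\bigr]\le C\eps^{-n}\int_Mh .
\]
\end{lemma}
\begin{proof}
Suppose first that $x=(y,s)$ with $s\le3$. Choose $i\le l$ with $y\in W_i$, and freeze all parameters except $u$ and $v_i$. The maps $F_1,\dots,F_{i-1}$ move $y$ to a point $y'$ which does not depend on $u$, and $\eta_i(y')=1$ when $\eps$ is small. If $u<s$, then
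\[
F_i\circ\dots\circ F_0(x)=(y'+\eps v_i,\ s-u).
\]
On the event $u<s$, the law of this point has density at most $C\eps^{-n}$. The remaining maps are frozen and uniformly bilipschitz, so they preserve such a bound.

If $s(x)>3$, choose $i>l$ with $x\in W_i$, freeze all parameters except $v_i$, and argue in the same way.
\end{proof}

\subsection{Bounded densities}

\begin{prop}\label{prop:reg}
Let $\rho\in L^1(M)$ be admissible for $c\in H_k(M,D;\R)$. For small $\eps>0$ there are bounded Borel functions $\rho_\eps\ge0$, vanishing on $\{s\le\eps\}$, such that $\int\rho_\eps\,d\nu_\sigma\ge1$ for all tame $\sigma\in c$, and $\rho_\eps\to\rho$ in $L^1$ as $\eps\to0$.
\end{prop}
\begin{proof}
Suppose that $x$ and $F(x)$ are interior points, and that $F$ is differentiable at $x$ in the charts assigned to them. In this case let $\Lambda_F(x)=\norm{DF(x)}^k$, where the operator norm is taken with respect to the chosen representatives of $g$. At all other points let $\Lambda_F(x)$ be a fixed constant $C$ such that $J_{F\circ\sigma}\le CJ_\sigma$ a.e.\ for all simplices and all parameters. Then $\Lambda_F$ is uniformly bounded, and it is jointly Borel in $x$ and the parameters. For every simplex $\sigma$,
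\begin{equation}\label{eq:jac}
J_{F\circ\sigma}\le(\Lambda_F\circ\sigma)J_\sigma\quad\text{a.e.}
\end{equation}
Define
\[
\rho_\eps(x)=\bE\bigl[\mathbf 1_{\{s(x)>u\}}\,\rho(F(x))\,\Lambda_F(x)\bigr].
\]
This function vanishes on $\{s\le\eps\}$, and it is bounded by Lemma \ref{lem:density}.

Let $\sigma\in c$ be tame and fix the parameters. Since $t$ is piecewise affine on $\sigma$, we can subdivide $\sigma$ into $\sigma'+\sigma''$, where $\sigma''$ lies in $\{s\le u\}$ and $\nu_{\sigma'}$ is concentrated on $\{s>u\}$. Then $F_*\sigma''$ is a chain in $D$, and so $F_*\sigma'\in c$. By \eqref{eq:jac},
\[
1\le\int\rho\,d\nu_{F_*\sigma'}\le\int_{\{s>u\}}(\rho\circ F)\,\Lambda_F\,d\nu_\sigma .
\]
Taking expectations gives $\int\rho_\eps\,d\nu_\sigma\ge1$.

It remains to prove convergence. All limits below are uniform in the parameters. For $h\in L^1$ we have $\mathbf 1_{\{s>u\}}h\circ F\to h$ in $L^1$. This is clear for continuous $h$, and it follows in general from the uniform bilipschitz bounds. The same is true of each $F_i$.

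In the charts used to define $F_i$ we have $DF_i\to\mathrm{Id}$ uniformly; for $i=0$ we use product charts and restrict to $\{s>u\}$. The previous paragraph, applied to the coefficients of $g$ in these charts, shows that the singular values of $DF_i$ with respect to $g$ tend to $1$ in measure. By the chain rule and the bilipschitz bounds, $\mathbf 1_{\{s>u\}}\Lambda_F\to1$ in measure. Since $\Lambda_F$ is bounded, $\mathbf 1_{\{s>u\}}(\rho\circ F)\Lambda_F\to\rho$ in $L^1$. Hence $\rho_\eps\to\rho$ in $L^1$.
\end{proof}

\section{From densities to closed forms}\label{sec:cal}

We first treat the densities provided by Proposition \ref{prop:reg}.

\begin{lemma}\label{lem:bounded}
Let $\rho\ge0$ be a bounded Borel function which vanishes near $D$. Suppose that $\int\rho\,d\nu_\sigma\ge1$ for every tame $\sigma\in c$, where $c\in H_k(M,D;\R)$. Then there is $\omega\in Z^k_\infty(D)$ with $\ip{[\omega]}{c}=1$ and $\abs{\omega}_\com\le\rho$ a.e.
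\end{lemma}
\begin{proof}
The formula $N(\sigma)=\int\rho\,d\nu_\sigma$ defines a finite seminorm on tame real $k$-chains. Let $\sigma_0\in c$ be given by Lemma \ref{lem:tame}. If $\beta$ is a tame relative boundary and $a\in\R$, then $N(a\sigma_0+\beta)\ge\abs a$ by hypothesis. By the Hahn--Banach theorem, there is a linear functional $L$ on tame $k$-chains such that
\[
\abs{L}\le N,\qquad L(\sigma_0)=1,\qquad L=0\text{ on tame relative boundaries.}
\]
Since $L$ also vanishes on simplices of zero measure, it is invariant under subdivision.

Call a chart of $\intr M$ \emph{adapted} if its domain is an open cube $U$, and it either lies in $\{s>1\}$ or is a product chart with last coordinate $s$. Adapted charts cover $\intr M$, and affine simplices in them are tame. So in an adapted chart, $L$ defines a functional on polyhedral chains to which Theorem \ref{thm:wolfe} applies. Let $\omega_U$ be the resulting form.

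We claim that
\begin{equation}\label{eq:rep}
L(\sigma)=\int_\sigma\omega_U\quad\text{for every tame simplex $\sigma$ in $U$.}
\end{equation}
After subdividing, we may assume that $t\circ\sigma$ is affine. Then either $s\circ\sigma$ is affine or $s\circ\sigma\ge1$. Let $\sigma_j$ be the piecewise affine interpolants of $\sigma$ on triangulations of $\Delta_k$ with uniformly nondegenerate simplices and with mesh tending to $0$. They are uniformly Lipschitz and converge uniformly to $\sigma$. The straight-line homotopy gives
\[
\sigma_j-\sigma=\partial\tau_j+\tau_j',
\]
where $\tau_j'$ is swept out by $\partial\Delta_k$ and $\nu_{\tau_j'}(M)\to0$. In both of the above cases $t$ is constant along each segment of the homotopy, so all these chains are tame. Hence $L(\sigma_j)\to L(\sigma)$. Since $\omega_U$ is closed and bounded, also $\int_{\sigma_j}\omega_U\to\int_\sigma\omega_U$. As \eqref{eq:rep} holds for $\sigma_j$, it holds for $\sigma$.

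An affine simplex in one adapted chart is a tame simplex in any other adapted chart that contains it. By \eqref{eq:rep} and the uniqueness in Theorem \ref{thm:wolfe}, the forms $\omega_U$ agree on overlaps. They define a closed form $\omega$ on $\intr M$.

Next, let $P$ be an affine simplex in an adapted chart, oriented by a decomposable $k$-vector $\xi$ of Euclidean norm $1$. For almost every translate $P+y$ in the chart, the inequality $L\le N$ reads
\[
\int_{P+y}\omega(\xi)\,d\cH^k\le\int_{P+y}\rho\,\abs{\xi}_g\,d\cH^k .
\]
Integrate in $y$ against a nonnegative test function, divide by $\cH^k(P)$, and shrink $P$ to a point. This gives $\omega(\xi)\le\rho\abs{\xi}_g$ a.e. Using a countable dense set of $\xi$, we get $\abs{\omega}_\com\le\rho$ a.e. In particular $\omega$ is bounded and vanishes near $D$, so $\omega\in Z^k_\infty(D)$.

Finally, subdivide $\sigma_0$ so finely that each simplex lies either in an adapted chart or in an open set where $\rho=0$. On the first kind we use \eqref{eq:rep}. On the second kind, both $L$ and the integral of $\omega$ vanish. Thus $\ip{[\omega]}{c}=\int_{\sigma_0}\omega=L(\sigma_0)=1$.
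\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calibration}]
Let $\rho_\eps$ be given by Proposition \ref{prop:reg}, and let $\omega_\eps$ be the forms that Lemma \ref{lem:bounded} associates to them. Take a sequence $\eps\to0$. Since $\abs{\omega_\eps}_\com\le\rho_\eps$ and $\rho_\eps\to\rho$ in $L^1$, the forms $\omega_\eps$ are equi-integrable. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1$ to some $\omega\in Z^k_1(D)$. Pairing with a bounded representative of $c^*$ gives $\ip{[\omega]}{c}=1$. For every Borel set $S$,
\[
\int_S\abs{\omega}_\com\le\liminf\int_S\abs{\omega_\eps}_\com\le\int_S\rho .
\]
So $\abs{\omega}_\com\le\rho$ a.e. This proves the first assertion, and also the inequality ``$\ge$'' in
\begin{equation}\label{eq:formula}
m_p(c)=\inf\{\norm{\omega}_{p,\com}:\omega\in Z^k_p(D),\ \ip{[\omega]}{c}=1\}.
\end{equation}

For the other inequality, Proposition \ref{prop:facts}(2) allows us to assume that $\omega$ is bounded. Choose a Borel null set $S\supset\partial M$ outside which the chart representatives of $g$ and $\omega$ are compatible, and outside which the mollifications of $\omega$ converge pointwise in every chart. If $\sigma\in c$ and $\nu_\sigma(S)=0$, then Proposition \ref{prop:facts}(1) and dominated convergence give
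\[
1=\int_\sigma\omega\le\int\abs{\omega}_\com\,d\nu_\sigma .
\]
Hence the function equal to $\abs{\omega}_\com$ off $S$ and to $\infty$ on $S$ is admissible for $c$.
\end{proof}

\section{Duality}\label{sec:duality}

For a class $\alpha$ in $H^k(M,D;\R)$ or $H^{n-k}(M,E;\R)$, let $\norm{\alpha}_{p,\com}$, $\norm{\alpha}_p$ and $\norm{\alpha}_{p,\mass}$ be the infima of the respective norms over its representatives. By H\"older's inequality and Proposition \ref{prop:facts}(3), these are norms. The Euclidean case of the next lemma is the duality used in \cite{FH,KP}.

\begin{lemma}\label{lem:dual}
Let $p\in[1,\infty]$. Under the pairing $\int_M\zeta\wedge\omega$, the norms $\norm{\cdot}_{p,\com}$, $\norm{\cdot}_p$, $\norm{\cdot}_{p,\mass}$ on $H^k(M,D;\R)$ are dual to the norms $\norm{\cdot}_{q,\mass}$, $\norm{\cdot}_q$, $\norm{\cdot}_{q,\com}$ on $H^{n-k}(M,E;\R)$, respectively.
\end{lemma}
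\begin{proof}
The spaces are finite-dimensional and the statement is symmetric, so we may assume $p<\infty$. We treat the first pair of norms, as the others are identical.

Let $\beta\in H^{n-k}(M,E;\R)$, and let $\lambda$ be the norm of the functional that it defines on $(Z^k_p(D),\norm{\cdot}_{p,\com})$. This is the dual norm of $\beta$. H\"older's inequality gives $\lambda\le\norm{\beta}_{q,\mass}$. By the Hahn--Banach theorem, the functional equals $\omega\mapsto\int_M\zeta\wedge\omega$ for some form $\zeta$ with $\norm{\zeta}_{q,\mass}=\lambda$. It vanishes on $d\eta$ whenever $\eta$ is flat and vanishes near $D$, so $\zeta\in Z^{n-k}_q(E)$. Since the pairing is perfect, $[\zeta]=\beta$. Hence $\norm{\beta}_{q,\mass}\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:formula}, $m_p(c)^{-1}$ is the norm of $c$ as a functional on the space $(H^k(M,D;\R),\norm{\cdot}_{p,\com})$. Lemma \ref{lem:dual} therefore gives
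\begin{equation}\label{eq:mass}
m_p(c)=\norm{c^*}_{q,\mass}^{-1}.
\end{equation}
Now apply \eqref{eq:formula} to $(M,E)$. If $\ip{c^*}{c'}=1$, it gives $m_q(c')\le\norm{c^*}_{q,\com}$. Equality holds when $c'$ is a supporting functional of the ball of $\norm{\cdot}_{q,\com}$ at the boundary point $c^*$, and such a functional exists. Consequently
\begin{equation}\label{eq:ratio}
\max_{\ip{c^*}{c'}=1}m_p(c)\,m_q(c')=\frac{\norm{c^*}_{q,\com}}{\norm{c^*}_{q,\mass}} .
\end{equation}
By \eqref{eq:norms}, this ratio lies in $[\gamma_{n,k}^{-1},1]$.

On the flat torus $\R^n/\Z^n$, let $c^*$ be the class of a constant form $\phi$. Averaging over translations shows that $\phi$ minimizes both norms, so the ratio is $\abs{\phi}_\com/\abs{\phi}_\mass$. This equals $1$ if $\phi$ is decomposable. If $\abs{\phi}^2=\gamma_{n,k}\abs{\phi}_\com^2$, then $\abs{\phi}_\mass\ge\abs{\phi}^2/\abs{\phi}_\com=\gamma_{n,k}\abs{\phi}_\com$, and the ratio equals $\gamma_{n,k}^{-1}$.
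\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
(1) Division by $j$ maps $jc$ into $c_\R$, so $j\,m_p(jc)\le m_p(c_\R)$. Let $\lambda=\liminf j\,m_p(jc)$. Along a subsequence, choose densities $\rho_j$ with $\norm{\rho_j}_{L^p}\to\lambda$ and $\int\rho_j\,d\nu_\sigma\ge j$ for all $\sigma\in jc$.

By Mazur's lemma, suitable convex combinations $\tilde\rho_i$ of $\{\rho_j:j\ge i\}$ converge in $L^p$ to a Borel function $\rho$ with $\norm{\rho}_{L^p}\le\lambda$. We may assume that $h=\rho+\sum_i\abs{\tilde\rho_i-\rho}$ is in $L^p$, where $h=\infty$ wherever a term is infinite. Then $\int\tilde\rho_i\,d\nu\to\int\rho\,d\nu<\infty$ whenever $\int h\,d\nu<\infty$. No homology class is $p$-exceptional \cite[Proposition 6.1]{KP}, so there is $\sigma_0\in c$ with $\int h\,d\nu_{\sigma_0}<\infty$.

Let $\sigma\in c_\R$ satisfy $\int h\,d\nu_\sigma<\infty$, and suppose first that its coefficients are rational. Then $e\sigma\in ec$ for some integer $e\ge1$. Writing $j=ae+b$ with $0\le b<e$, we have $ae\sigma+b\sigma_0\in jc$. For $j\ge i$ this gives
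\[
1\le\int\rho_j\,d\nu_\sigma+\frac ei\int\rho_j\,d\nu_{\sigma_0}.
\]
The same then holds for $\tilde\rho_i$, and in the limit $\int\rho\,d\nu_\sigma\ge1$. The chains in $c_\R$ that use a given finite set of simplices form a rational affine space. So the inequality extends to real coefficients by approximation. Thus $\rho+\delta h$ is admissible for $c_\R$ for every $\delta>0$, and $m_p(c_\R)\le\lambda$.

(2) By \cite[Proposition 9.2]{KP} and its proof, $\dMod_p(c)^{1/p}=\norm{c_\R^*}_q^{-1}$. Now use \eqref{eq:mass} and \eqref{eq:norms}.

(3) Since $1<q<\infty$, each of the three norms has a minimizer in $c_\R^*$. The Euclidean minimizer $\zeta$ is unique. Suppose that the ratio \eqref{eq:ratio} is $1$. Then the three norms of $c_\R^*$ agree, so a minimizer of the mass norm equals $\zeta$ and satisfies $\abs{\zeta}_\mass=\abs{\zeta}$ a.e. Hence $\zeta$ is decomposable a.e.

Conversely, suppose that $\zeta$ is decomposable a.e. By Lemma \ref{lem:dual} there is $\omega\in Z^k_p(D)$ with $\norm{\omega}_p=1$ and $\int_M\zeta\wedge\omega=\norm{\zeta}_q$. By the equality case of H\"older's inequality, $\omega$ is a pointwise multiple of $\star\zeta$. So $\norm{\omega}_{p,\mass}=1$, and Lemma \ref{lem:dual} gives
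\[
\norm{c_\R^*}_{q,\com}\ge\norm{\zeta}_q=\norm{\zeta}_{q,\mass}\ge\norm{c_\R^*}_{q,\mass}.\qedhere
\]
\end{proof}

\section{Integral classes in cubes}\label{sec:Z}

In this section we prove \eqref{eq:cubeZ}, so $2\le k\le n-2$. We use one topological fact. Let $R$ be $\Z$ or $\Z/2$. Relative cycles representing nonzero elements of $H_k(Q,A;R)$ and $H_{n-k}(Q,B;R)$ have nonzero intersection number, and therefore their images meet. See \cite[VII.4]{Dol}, and also \cite[Section 3]{Loh}.

Write the points of $\R^n$ as $(z,x,w,y)\in\C\times\R^{k-2}\times\C\times\R^{n-k-2}$. Let
\[
U=\{\abs z\le3\}\times[-1,1]^{k-2},\qquad V=\{\abs w\le3\}\times[-1,1]^{n-k-2}.
\]
Then $(Q_0,A_0,B_0)=(U\times V,\partial U\times V,U\times\partial V)$ is a Lipschitz cube.

For $z=re^{i\theta}\ne0$, write $w=e^{i\theta/2}(a+ib)$. Adding $2\pi$ to $\theta$ reverses the signs of $a$ and $b$, so $\abs a$ and $\abs b$ are well defined. Fix a smooth function $\chi(r,a)$ with values in $[0,1]$ which is even in $a$, is compactly supported in $(1,\infty)\times(-3/2,3/2)$, and equals $1$ on $[2,3]\times[-1,1]$. For $0<\eps<1$, let $h_\eps$ be the map that leaves $z,x,a,y$ unchanged and sends
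\[
b\longmapsto\bigl(1-(1-\eps)\chi(r,a)\bigr)\,b .
\]
It is a well-defined diffeomorphism of $\R^n$. Let $(Q_\eps,A_\eps,B_\eps)$ be the image of $(Q_0,A_0,B_0)$, and note that $Q_\eps\subset Q_0$. On the \emph{neck}
\[
K_\eps=Q_\eps\cap\{2\le r\le3,\ \abs a\le1\}
\]
we have $\abs b\le3\eps$, so the volume of $K_\eps$ is at most $C\eps$. In this section, the constants $C$ and $\kappa>0$ depend only on $n$.

\begin{lemma}\label{lem:neck}
If $S$ is the image of a cycle generating $H_k(Q_\eps,A_\eps;\Z)$, then $\cH^k(S\cap K_\eps)\ge\kappa$.
\end{lemma}
\begin{proof}
Fix $r_0\in(2,3)$, $x_0\in(-1,1)^{k-2}$, $a_0\in(0,1)$ and an angle $\theta_0$. Inside $Q_0\cap\{r=r_0,\ x=x_0\}$, consider
\[
Y=\{\abs a=a_0\}\cup\{\theta=\theta_0,\ \abs a\le a_0\}.
\]
The conditions $\theta_0\le\theta\le\theta_0+2\pi$ and $a\ge a_0$ describe an $(n-k+1)$-cell in the same set. Modulo $2$ and modulo $B_0$, the boundary of this cell is
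\[
\{\abs a=a_0\}+\{\theta=\theta_0,\ \abs a\ge a_0\},
\]
because its two ends are the parts $a\ge a_0$ and $a\le-a_0$ of the fiber $\{\theta=\theta_0\}$. This boundary is the sum of $Y$ and the whole fiber. Hence $Y$ is a relative cycle generating $H_{n-k}(Q_0,B_0;\Z/2)$. An integral generator reduces to a generator modulo $2$, so $S$ meets $h_\eps(Y)$. Note that $h_\eps(Y)\subset K_\eps$, and that $h_\eps$ preserves $z$, $x$ and $\abs a$.

Consider the maps $f_1=(r,x,\abs a)$ and $f_2=(z,x)$ from $K_\eps$ to $\R^k$. They are $C$-Lipschitz. For each $(r_0,x_0)$ there are two possibilities. Either $f_1(S\cap K_\eps)$ contains the segment $\{(r_0,x_0)\}\times(0,1)$, or it omits some value $a_0$. In the second case, the first paragraph applied to every $\theta_0$ shows that $f_2(S\cap K_\eps)$ contains the circle $\{\abs z=r_0\}\times\{x_0\}$. By Fubini's theorem, the Lebesgue measures of the two compact images have sum at least $1$. The claim follows.
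\end{proof}

\begin{lemma}\label{lem:block}
Suppose that $S\subset Q_\eps$ meets the image of every relative cycle representing a nonzero element of $H_k(Q_\eps,A_\eps;\Z)$. Then $\cH^{n-k}(S)\ge\kappa$.
\end{lemma}
\begin{proof}
Define a Lipschitz map $\Phi\colon Q_0\to\C\times\R^{n-k-2}$, independent of $\eps$, by
\[
\Phi(z,x,w,y)=\Bigl(w^2-\frac{4z}{\max(1,\abs z)},\ y\Bigr).
\]
Let $O=\{\abs\tau<1\}\times(-1,1)^{n-k-2}$, and let $X=\Phi^{-1}(\tau,y)$ for a point $(\tau,y)\in O$.

Over $\{r\le1\}$, the set $X$ is parametrized by $x$ and by $w$ in the smooth disk $\{\abs{w^2-\tau}\le4\}$, through $z=(w^2-\tau)/4$. Over $\{1\le r\le3\}$, it is parametrized by $x$, $r$ and $w$ on the boundary of this disk, through $z=r(w^2-\tau)/4$. Thus $X$ is a Lipschitz $k$-disk with boundary in $A_0$, and it projects to $U$ with degree $2$. It represents twice a generator of $H_k(Q_0,A_0;\Z)$.

At the points of $X$ with $r\ge1$ we have $(a+ib)^2=4+\tau e^{-i\theta}$, and so $a^2\ge3>9/4$. Hence $\chi=0$ on $X$, and $h_\eps$ fixes $X$ pointwise. It follows that $X$ represents twice a generator of $H_k(Q_\eps,A_\eps;\Z)$, so $S$ meets $X$. Therefore $\Phi(S)\supset O$, which proves the claim.
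\end{proof}

\begin{proof}[Proof of \eqref{eq:cubeZ}]
By the area formula, the measure of an integral chain dominates the Hausdorff measure on its image. By Lemma \ref{lem:neck}, $\kappa^{-1}\mathbf 1_{K_\eps}$ is admissible for $c$. The image of any cycle in $c'$ satisfies the hypothesis of Lemma \ref{lem:block}, so the constant $\kappa^{-1}$ is admissible for $c'$. Since $Q_\eps\subset Q_0$, we obtain
\[
\Mod_p(c)^{1/p}\Mod_q(c')^{1/q}\le C\eps^{1/p}\longrightarrow0.\qedhere
\]
\end{proof}

Both lemmas estimate the Hausdorff measures of sets, and every member of Lohvansuu's family $\Gamma_A^*$ satisfies the hypothesis of Lemma \ref{lem:block}. The same two densities therefore give the same bound for both products in \cite[Question 4.1]{Loh}.

\section{Real classes in cubes}\label{sec:R}

It remains to prove \eqref{eq:cubeR}. On a cube, the conditions $\ip{c_\R^*}{\cdot}=\pm1$ single out $\pm c'_\R$. So Theorem \ref{thm:main} shows that the infimum is at least $\gamma_{n,k}^{-1}$. For the converse, we first reduce to a problem on the boundary.

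\begin{lemma}\label{lem:boundary}
Let $2\le k\le n-2$ and $1<p<\infty$, let $\phi\ne0$ be a constant $k$-form, and let $Q$ be a Euclidean ball or cube. Let $(Q,A_j,B_j)$ be Lipschitz cubes with generators $c_j,c_j'$, viewed as real classes. Suppose that $\mu_j$ and $\mu_j'$ are uniformly bounded closed forms on $\partial Q$ which vanish on $A_j$ and $B_j$, respectively. Suppose also that they converge weakly to the restrictions of $\phi$ and $\star\phi$, respectively. Then
\[
\limsup_{j\to\infty}m_p(c_j)\,m_q(c_j')\le\frac{\abs{\phi}_\com^2}{\abs{\phi}^2}.
\]
\end{lemma}
\begin{proof}
Center $Q$ at the origin, and let $\pi$ be the radial projection to $\partial Q$. Identify $\partial Q$ radially with the round sphere, which has no cohomology in degree $k$. The form $\alpha_j=d^*\Delta^{-1}(\mu_j-\phi|_{\partial Q})$ satisfies $d\alpha_j=\mu_j-\phi|_{\partial Q}$. For $n<r<\infty$, the operator $d^*\Delta^{-1}$ maps $L^r$ boundedly to $W^{1,r}$, and hence compactly to $C^0$. So $\norm{\alpha_j}_\infty\to0$.

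Choose $\delta_j\to0$ with $\delta_j>\norm{\alpha_j}_\infty$. Let $\chi_j$ be a $C/\delta_j$-Lipschitz cutoff which equals $1$ near $\partial Q$ and vanishes at distance more than $\delta_j$ from it. The maps $R_j(x)=x+\chi_j(x)(\pi(x)-x)$ are uniformly Lipschitz. Put
\[
\omega_j=R_j^*\phi+d(\chi_j\pi^*\alpha_j).
\]
These forms are closed and uniformly bounded, and they equal $\phi$ outside sets whose volume tends to $0$. Near $\partial Q$ they equal $\pi^*\mu_j$, so $\omega_j\in Z^k_\infty(A_j)$. In the same way, $\mu_j'$ gives $\zeta_j\in Z^{n-k}_\infty(B_j)$. Thus $\omega_j\to\phi$ in $L^p$ and $\zeta_j\to\star\phi$ in $L^q$.

Since the cohomology groups have rank one,
\[
\Bigl|\int_Q\zeta_j\wedge\omega_j\Bigr|=\abs{\ip{[\omega_j]}{c_j}\ip{[\zeta_j]}{c_j'}}.
\]
By \eqref{eq:formula},
\[
m_p(c_j)\,m_q(c_j')\le\frac{\norm{\omega_j}_{p,\com}\norm{\zeta_j}_{q,\com}}{\abs{\int_Q\zeta_j\wedge\omega_j}}\longrightarrow\frac{\abs{\phi}_\com^2}{\abs{\phi}^2}.\qedhere
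\]
\end{proof}

\subsection{Dimension four}
Let $n=4$ and $k=2$. Let $Q$ be the unit ball of $\C^2$ and let $\phi=\star\phi$ be the K\"ahler form, so that $\abs{\phi}^2/\abs{\phi}_\com^2=2=\gamma_{4,2}$. If $H\colon S^3\to S^2$ is the Hopf map, then $\phi|_{S^3}=H^*\mu$, where $\mu$ is a constant multiple of the area form.

Partition $S^2$ into the Voronoi cells of a maximal $1/j$-separated set. In the interior of each cell, choose two disjoint closed disks of radius $1/(10j)$. Let $f_j$ be the function that spreads the area of each cell uniformly over its first disk, and let $f_j'$ do the same over the second. These functions are uniformly bounded and converge weakly to $1$.

There is a smooth closed disk $\Omega_j\subset S^2$ whose interior contains all the second disks and which misses all the first ones. Put $A_j=H^{-1}(\Omega_j)$, and let $B_j$ be the closure of its complement. An isotopy from a hemisphere to $\Omega_j$ lifts to $S^3$. So a diffeomorphism of $S^3$ takes the solid torus $\{\abs{z_1}\ge\abs{z_2}\}$ to $A_j$. Extending it radially, we see that $(Q,A_j,B_j)$ is a Lipschitz cube. Lemma \ref{lem:boundary} applies to $\mu_j=H^*(f_j\mu)$ and $\mu_j'=H^*(f_j'\mu)$, and proves \eqref{eq:cubeR} for $n=4$.

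\subsection{Higher dimensions}
Let $n\ge5$. By symmetry we may assume that $k\le n/2$, so that $n-k\ge3$. It suffices to verify the hypotheses of Lemma \ref{lem:boundary} for every $\phi$ with integer coefficients, since the infimum of $\abs{\phi}_\com^2/\abs{\phi}^2$ over these is $\gamma_{n,k}^{-1}$. We work on $Q_j=[0,j]^n$ and rescale at the end.

\emph{Step 1: periodic planes.} The $\Z^n$-translates of an oriented coordinate $k$-plane form a periodic current, whose mean value corresponds to a coordinate $(n-k)$-form. Choose finitely many such orbits with total mean $\star\phi$, and call the resulting family of planes $\cP$. By adding pairs of orbits with opposite orientations, we may assume that all $\binom nk$ directions occur. In the same way, choose a family $\cP^*$ of coordinate $(n-k)$-planes with mean $\phi$.

Translate the orbits so that the constant coordinates of their planes are not integers, and are distinct modulo $1$ for different orbits. Then a plane of $\cP$ meets any other plane of $\cP\cup\cP^*$ in at most one point, and no coordinate of such a point is an integer. Consequently $\cP$ cuts out pairwise disjoint oriented $(k-1)$-spheres on $\partial Q_j$. They are also disjoint from the $(n-k-1)$-cycle $\Sigma_j^*$ cut out by $\cP^*$.

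\emph{Step 2: joining the spheres.} Tile each hyperplane $\{x_i=0\}$ by unit cells. Whenever two planes of $\cP$ pass through the same cell or through adjacent cells, join their traces by a piecewise linear arc in the interior of the union of these cells. There are finitely many such configurations up to translation.

The hyperplane has dimension $n-1\ge4$, and the traces of $\cP$ and $\cP^*$ have dimension at most $n-3$. By general position in the quotient torus, the arcs can be chosen periodically, pairwise disjoint, and meeting the traces only at their endpoints. Thicken them periodically to thin disjoint piecewise linear bands $I\times\Delta_{k-1}$, which meet the traces exactly in their two ends. Since $k\le n-2$, each band can be twisted to match the orientations of its ends.

Each sphere meets some facet $Q_j\cap\{x_i=0\}$. Every cell of such a facet is crossed by a plane of $\cP$, so the spheres meeting the facet are connected to each other by bands inside it. Any two of these facets are met by a common sphere, because $k\ge2$ and all directions occur. Hence the graph of spheres and bands is connected. The band sum along a spanning tree is an oriented piecewise linear $(k-1)$-sphere $\Sigma_j\subset\partial Q_j$, disjoint from $\Sigma_j^*$. It differs from the sum of the original spheres by the boundaries of $O(j^{n-k})$ bands.

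\emph{Step 3: the faces.} Choose a $\Z^n$-periodic triangulation of $\R^n$ in which the unit cubes, the planes, and the bands and their sides are subcomplexes. Let $A_j$ be the second derived neighborhood of $\Sigma_j$ in $\partial Q_j$, and let $B_j$ be the closure of its complement. Disjoint subcomplexes of a periodic triangulation are uniformly separated. So there is $\delta>0$, independent of $j$, such that
\begin{equation}\label{eq:sep}
\operatorname{dist}(\Sigma_j,B_j)\ge\delta,\qquad\operatorname{dist}(\Sigma_j^*,A_j)\ge\delta .
\end{equation}

A piecewise linear sphere of codimension at least $3$ in a sphere is unknotted \cite{Zee}, and regular neighborhoods are unique up to ambient isotopy \cite[Chapter 3]{RS}. Since $\Sigma_j$ has codimension $n-k\ge3$, some piecewise linear homeomorphism $\partial I^n\to\partial Q_j$ takes $\partial I^k\times I^{n-k}$ to $A_j$. Extending it radially shows that $(Q_j,A_j,B_j)$ is a Lipschitz cube.

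\emph{Step 4: the forms.} Rescale by $1/j$, so that $Q_j$ becomes $Q=I^n$. Give $\Sigma_j$ the weight $j^{k-n}$ and $\Sigma_j^*$ the weight $j^{-k}$. Both weighted cycles have mass at most $Cj^{1-n}$ in every ball of radius $1/j$, and hence bounded total mass.

The weighted planes inside $Q$ converge weakly to the currents given by $\star\phi$ and $\phi$ on $Q$. The weighted bands have total mass $O(j^{-k})$. Taking boundaries, we see that the weighted cycles converge weakly to the restrictions of $\star\phi$ and $\phi$ to $\partial Q$, up to signs which we absorb into the orientations.

Transfer the cycles radially to the round sphere. This preserves weak convergence, since they are cycles of bounded mass. Average them over all rotations within distance $\delta'/j$ of the identity, where $\delta'$ is a small multiple of $\delta$. By the local mass bound, the averages are uniformly bounded closed forms $\mu_j'$ and $\mu_j$, of degrees $n-k$ and $k$. They have the same weak limits as the cycles. By \eqref{eq:sep}, they vanish on $B_j$ and $A_j$, respectively. Lemma \ref{lem:boundary} now applies, and this completes the proof of Theorem \ref{thm:cubes}.\qed

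\end{document}
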